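\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\PCA}{\mathsf{PCA}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Unif}{\mathsf{Unif}}
\newcommand{\Ber}{\mathsf{Ber}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Hardness of Certifying Bounds on Sparse Random Problems\\ from Noisy XOR}
\author{Claude}
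\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the standard conjecture on noisy random XOR equations (sparse LPN) determines the exact limit of efficient certification for several sparse random optimization problems. For constrained PCA on the Gram matrix of a tall sparse Gaussian matrix, with constraint set containing an arbitrary symmetric i.i.d.\ prior, no polynomial-time algorithm improves on the largest eigenvalue, up to an error that vanishes as the row weight grows. On the hypercube this is a tight gap of $\pi/2$. Every even Boolean predicate that contains a pairwise independent subgroup is approximation resistant on random instances. This is an average-case counterpart of Chan's theorem for even predicates, and it derives these cases of the Barak--Kindler--Steurer hypothesis from XOR alone. For random $k$-AND, whose value is $2^{-k}$, the best certifiable bound is $\Theta(1/k)$.

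All of these follow from one reduction. It turns random XOR equations, each carrying one parity check, into independent random constraints that each carry all the checks of a first-order Reed--Muller code. The corresponding question for dense GOE matrices remains open.
\end{abstract}

\section{Introduction}

For many random optimization problems, the best upper bound that we can compute efficiently comes from an eigenvalue and misses the truth by a constant factor. Bandeira, Kunisky, and Wein \cite{BKW20} argued that this loss is unavoidable for the Sherrington--Kirkpatrick (SK) model and related constrained PCA problems. Their argument rests on the difficulty of ruling out that a random subspace nearly contains a hypercube vector. They support that difficulty by a low-degree calculation, so their conclusion is conditional on a conjecture about a problem very close to the original one.

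One would prefer a theory like that of worst-case approximation, in which a single assumption explains many sharp constants. Barak, Kindler, and Steurer \cite{BKS13} proposed what such a theory should conclude for sparse problems: on random instances of any constraint satisfaction problem (CSP), the basic semidefinite relaxation is optimal. This is a separate assumption for each predicate. Here we derive a large part of its prediction of approximation resistance, together with a sparse version of the theorem of \cite{BKW20}, from the hardness of XOR.

\paragraph{Sparse random optimization problems.}
Two examples will serve throughout. In both, $k$ is fixed and $m$ is slightly superlinear in $n$.

\begin{example}\label{ex:pca}
Let $A\in\RR^{m\times n}$ have $k$ standard Gaussian entries at random positions in each row, and let $W=\frac{n}{km}AA^\top$. Maximizing $z^\top Wz$ over $z\in\{\pm1/\sqrt m\}^m$ is the ground state problem of a diluted Hopfield model. It measures how close the column span of $A$ comes to the hypercube. The maximum is at most $2/\pi+o(1)$, while the largest eigenvalue of $W$ proves only the bound $1+o(1)$.
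\end{example}

\begin{example}\label{ex:had}
For $k=2^r$, let a constraint on $k$ literals be satisfied when they form a word of the first-order Reed--Muller code, that is, a Hadamard codeword or its complement. Only $2k$ of the $2^k$ strings are accepted, so a random instance has value $2k/2^k+o(1)$. No efficient algorithm is known that can prove the value to be below $0.99$.
\end{example}

\paragraph{Computational tasks: certification and detection.}
A \emph{certification} algorithm must output a correct upper bound on every input, and is judged by its output on a random input. To rule out such an algorithm, it suffices to find a distribution on inputs of large value that cannot be told apart from the random one. This is called \emph{quiet planting}. We construct quiet plantings by reduction from the problem of distinguishing noisy XOR equations of arity $K$ from equations with random right-hand sides. That problem is conjectured to be hard with $N^{K/2-\varepsilon}$ equations in $N$ variables.

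\paragraph{Our contributions.}
The formal statements are in Section~\ref{sec:results}.

\begin{theorem}[Informal]
Assume that noisy XOR is hard (Conjecture~\ref{conj}), and let $\varepsilon>0$. No polynomial-time algorithm certifies:
\begin{enumerate}
\item the bound $1-\varepsilon$ in Example~\ref{ex:pca} when $k$ is large, even if the hypercube is replaced by a set containing typical samples of any other symmetric i.i.d.\ prior;
\item the bound $1-\varepsilon$ in Example~\ref{ex:had}, or for any even predicate containing a pairwise independent subgroup;
\item the bound $1/(4k)$ for random $k$-AND;
\item $1-\varepsilon$ times the spectral bound for $2$-XOR on unbalanced random bipartite graphs, when the smaller degree is any fixed power of $4$.
\end{enumerate}
\end{theorem}

The first, second, and fourth statements are optimal, and the third is optimal up to a factor of about $4$. The hypothesis contains no sharp constant: it leaves a polynomial margin below the number of equations at which algorithms succeed.

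We do not obtain the SK result of \cite{BKW20} from this hypothesis. Our matrices are sparse and tall, and the method covers neither the GOE nor Max-Cut on random regular graphs. For predicates that are not even we lose a factor of $2$. We also use XOR of large constant arity at nearly the optimal density, which is a stronger assumption than Feige's hypothesis at linear density.

\paragraph{Related work.}
Hardness assumptions on random formulas and sparse equations go back to Feige \cite{Fei02} and Alekhnovich \cite{Ale03}. Feige gave the first reductions between random CSPs. Stronger conclusions have since been obtained by assuming more about sparser predicates. Alon et al.\ \cite{AAMMW11} assume that random $k$-AND formulas cannot be distinguished from $2^{-c\sqrt k}$-satisfiable ones; our third statement implies this for all large $k$. O'Donnell et al.\ \cite{OWWZ14} formulate a random CSP hypothesis for each pairwise independent subgroup.

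In the worst case, predicates supporting a pairwise independent distribution are approximation resistant under the Unique Games Conjecture \cite{AM09}, and Chan \cite{Cha16} proved NP-hardness for subgroups. The factor $\pi/2$ for positive semidefinite quadratic forms is also NP-hard to improve \cite{BRS17}. For random instances, the evidence has come from restricted models of computation. It includes statistical query \cite{FPV18} and sum-of-squares \cite{KMOW17} lower bounds for CSPs, sum-of-squares lower bounds for the SK model \cite{GJJPR20}, and low-degree lower bounds motivated by random graph problems \cite{BBKMW21}. Average-case reductions for Gaussian models, such as those of \cite{BB20}, generally locate exponents and do not reach sharp spectral thresholds; see the discussion in \cite{NW26}.

The closest reductions are those of Bangachev et al.\ \cite{BBTV25}, from dense to sparse noisy equations, and of Bresler and Harbuzova \cite{BH26}, between XOR problems with different parameters and to tensor PCA. Their outputs have one equation per sample. Our first step, adding two equations so that shared variables cancel, is the resolution operation of \cite{BH26}. Merging lists in rounds by matching keys is familiar from \cite{BlKW03,Wag02}. To our knowledge, the way we combine these ideas across several scales is new.

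\paragraph{Overview of techniques.}
A Reed--Muller constraint on $2^r$ variables imposes $2^r-r-1$ independent parity checks. A random XOR instance in the hard regime is too sparse to contain configurations with so many checks per variable, so we cannot simply collect its equations into constraints.

Instead we introduce auxiliary unknowns and let many equations share them. We first produce \emph{links}, which are noisy equations for
\[
x(u)+x(v)+y(h).
\]
Here $u,v\in[n]$ index the variables of the new instance, and the \emph{color} $h$ comes from a much smaller set $H$. The source supplies about $n\sqrt{|H|}$ links. Two links of the same color have the same unknown offset $y(h)$. If we connect them by a third link, whose color comes from a new set, we learn the values of four variables up to an affine function on $\FF^2$. In general, joining two $(j-1)$-dimensional cubes with identical colors gives a $j$-dimensional cube on which $x$ is known up to an affine function. This is exactly a Reed--Muller constraint.

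The difficulty is that a cube must be linked to one of the few other cubes having the same colors. Each variable lies in about $\sqrt{|H_j|}$ links of round $j$. We therefore make $\sqrt{|H_j|}$ larger than the product of the sizes of all earlier color sets. We then choose partners by a rule that is statistically independent of the variables inside the cubes. As a result, the output constraints are independent and uniform, up to $o(1)$ in total variation.

For constrained PCA, we choose weights whose inner product with a random codeword has any desired symmetric law. This places a sample of the prior close to the column span of $A$.

\section{Background}

\subsection{Probability Theory}

Arities, noise rates, and priors are fixed while the number of variables grows, and implied constants may depend on them. An event holds \emph{with high probability} if its probability tends to $1$. The number of constraints $m=m(n)\ge n$ is always computable in polynomial time. Algorithms may sample from fixed finite, Poisson, and Gaussian distributions. As in \cite{BKW20}, we ignore numerical precision; real entries occur only in the PCA problem.

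For $b\in\FF$ we write $\chi(b)=(-1)^b$, and apply $\chi$ to vectors entrywise. The all-ones vector is $\one$. We write $\mathcal W_2$ for the quadratic Wasserstein distance on $\RR$. Convergence in $\mathcal W_2$ is equivalent to weak convergence together with convergence of second moments \cite[Theorem 6.9]{Vil09}.

\subsection{Planted Models}

A detection problem consists of a \emph{null} and a \emph{planted} distribution. An algorithm achieves \emph{strong detection} if it identifies each with probability $1-o(1)$.

\begin{definition}[Noisy XOR]
An instance of $\XOR(K,N,M,\eta)$ consists of $M$ equations $(i_1,\dots,i_K;b)$, whose index tuples are independent uniform $K$-tuples of distinct elements of $[N]$. In the null model the bits $b$ are independent and uniform. In the planted model, $s\in\FF^N$ is uniform and $b=s_{i_1}+\dots+s_{i_K}+e$, with independent $e\sim\Ber(\eta)$.
\end{definition}

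The following is the usual form of the sparse LPN conjecture at constant noise; see \cite{Ale03,FPV18,BH26}. Polynomial-time algorithms succeed with $\widetilde O(N^{K/2})$ equations \cite{AOW15}.

\begin{conjecture}\label{conj}
For all $K\ge3$, $\eta\in(0,1/2)$, and $\varepsilon>0$, no randomized polynomial-time algorithm achieves strong detection in $\XOR(K,N,\lfloor N^{K/2-\varepsilon}\rfloor,\eta)$.
\end{conjecture}

\begin{definition}[Planted CSP]
Let $\mu$ be a distribution on $\FF^k$. An instance of $\CSP(n,m,\mu)$ consists of $m$ constraints $(u,b)$, where the $u$ are independent uniform $k$-tuples of distinct elements of $[n]$. In the null model the $b\in\FF^k$ are independent and uniform. In the planted model, $x\in\FF^n$ is uniform and $b=x_u+\xi$, with independent $\xi\sim\mu$. Here $x_u=(x_{u_1},\dots,x_{u_k})$.
\end{definition}

We write $\mu_\eta=(1-\eta)\mu+\eta\,\Unif(\FF^k)$ for the noisy version of $\mu$.

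\begin{definition}
Let $k\ge 2$. A linear code $C\subseteq\FF^k$ is \emph{pairwise independent} if every two coordinates of a uniform codeword are independent uniform bits. It is \emph{admissible} if, in addition, $\one\in C$.
\end{definition}

If $\alpha_1,\dots,\alpha_k\in\FF^r$ are distinct, then
\begin{equation}\label{eq:rm}
C=\big\{(t+\la\alpha_i,y\ra)_{i\in[k]}\;:\;t\in\FF,\ y\in\FF^r\big\}
\end{equation}
is admissible, because its coordinates are distinct nonzero linear forms in $(t,y)$. For $k=2^r$ this is the first-order Reed--Muller code. Conversely, every admissible code of dimension at most $r+1$ has the form \eqref{eq:rm}. To see this, extend $\one$ to a basis, and let $\alpha_i$ list the $i$th coordinates of the other basis vectors, padded with zeros. Pairwise independence forces the $\alpha_i$ to be distinct.

\subsection{Certification Problems}

\begin{definition}
An algorithm \emph{certifies} $B$ for a random maximization problem if its output is always at least the optimum, and is at most $B+o(1)$ with high probability on a random instance.
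\end{definition}

\begin{definition}
For $P:\FF^k\to\{0,1\}$, the problem $\Max(P)$ is to maximize $\frac1m\sum_{(u,b)}P(b+x_u)$ over $x\in\FF^n$, for $m$ constraints drawn from the null model. The predicate $P$ is \emph{even} if $P(z+\one)=P(z)$ for all $z$.
\end{definition}

\begin{definition}
Let $\mathcal S=(\mathcal S_m)$ with $\mathcal S_m\subseteq\RR^m$. Let $A\in\RR^{m\times n}$ have independent rows, each supported on a uniform $k$-subset of $[n]$ and having independent standard Gaussian entries there. The problem $\PCA_k(\mathcal S)$ is, given $A$, to maximize $z^\top Wz$ over $z\in\mathcal S_m$, where $W=\frac n{km}AA^\top$.
\end{definition}

We pass from detection to certification as in \cite{BKW20}.

\begin{lemma}\label{lem:quiet}
Let $B<B'$. Suppose a polynomial-time map sends the null model of a detection problem to the random instance of a maximization problem, and sends the planted model to instances with optimum at least $B'-o(1)$ with high probability. Then a polynomial-time algorithm certifying $B$ yields polynomial-time strong detection.
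\end{lemma}
\begin{proof}
Apply the map, run the algorithm, and answer ``planted'' if the output exceeds $(B+B')/2$.
\end{proof}

\section{Main Results}\label{sec:results}

\subsection{Planted Constraint Models}

Our main theorem is unconditional. It is proved in Section~\ref{sec:reduction}.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $r\ge1$, and put $L=2\cdot3^{r-1}$ and $K=4L$. Let $\mu$ be a mixture of uniform distributions on cosets of admissible codes in $\FF^k$ of dimension at most $r+1$, and let $\eta\in(0,1)$. There are $\eta_0\in(0,1/2)$ and a randomized polynomial-time algorithm mapping
\[
\XOR\big(K,N,\lfloor N^{K/2-1/4}\rfloor,\eta_0\big)\quad\text{to}\quad\CSP\big(n,\lfloor n^{1+1/(2L)}\rfloor,\mu_\eta\big),\qquad n=\lfloor N/K\rfloor^L .
\]
It takes null to null and planted to planted, each within total variation distance $o(1)$.
\end{theorem}

\begin{corollary}\label{cor:detect}
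Assume Conjecture~\ref{conj}. For every $k\ge 2$ there is $c_k>0$ with the following property. If $\mu$ is a mixture of uniform distributions on cosets of admissible codes in $\FF^k$, $\eta\in(0,1)$, and $m\le n^{1+c_k}$, then no randomized polynomial-time algorithm achieves strong detection in $\CSP(n,m,\mu_\eta)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $r=k-1$, set $c_k=1/(2L)$, and discard surplus constraints.
\end{proof}

\begin{remark}
Each application needs Conjecture~\ref{conj} for only one arity $K$ and one noise rate, with $\varepsilon=1/4$. For the Reed--Muller code of length $k=2^r$, Theorem~\ref{thm:main} has $K=O(k^{\log_23})$.
\end{remark}

\subsection{Constraint Satisfaction}

From now on, $c_k$ is the constant of Corollary~\ref{cor:detect}. The spectral bounds and true values quoted after each result hold for $n\log^3n\le m\le n^2$, and are verified in Appendix~\ref{app}.

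\begin{corollary}\label{cor:csp}
Assume Conjecture~\ref{conj}. Let $m\le n^{1+c_k}$ and $\varepsilon>0$, and suppose $P^{-1}(1)\subseteq\FF^k$ contains a coset of a pairwise independent code. Then no randomized polynomial-time algorithm certifies $\frac12-\varepsilon$ for $\Max(P)$. If $P$ is even, none certifies $1-\varepsilon$.
\end{corollary}
\begin{proof}
Let $a+C_0\subseteq P^{-1}(1)$ be the coset. The code $C=C_0+\{0,\one\}$ is admissible. The predicate accepts at least half of $a+C$, and all of it if $P$ is even. Take $\mu=\Unif(a+C)$. By the law of large numbers, the planted assignment in $\CSP(n,m,\mu_\eta)$ has value at least $(1-\eta)/2-o(1)$, or $1-\eta-o(1)$ in the even case. Choose $\eta<\varepsilon$ and apply Lemma~\ref{lem:quiet} and Corollary~\ref{cor:detect}.
\end{proof}

The true value of $\Max(P)$ is $|P^{-1}(1)|/2^k+o(1)$.

\begin{corollary}\label{cor:and}
Assume Conjecture~\ref{conj}, and let $m\le n^{1+c_k}$. No randomized polynomial-time algorithm certifies $1/(4k)$ for random $k$-AND.
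\end{corollary}
\begin{proof}
Here $P(z)=1$ only for $z=0$. The code \eqref{eq:rm} with $r=\lceil\log_2k\rceil$ has $|C|<4k$. For $\mu=\Unif(C)$ the planted assignment has value at least $(1-\eta)/|C|-o(1)$. Choose $\eta$ with $(1-\eta)/|C|>1/(4k)$ and conclude as before.
\end{proof}

A spectral algorithm certifies $1/(k+1)$, while the true value is $2^{-k}+o(1)$.

\subsection{Constrained PCA}

The next theorem is the sparse analogue of the main result of \cite{BKW20}. It is proved in Section~\ref{sec:pca}.

\begin{theorem}\label{thm:pca}
Assume Conjecture~\ref{conj}. Let $\nu$ be a symmetric distribution on $\RR$ with variance $1$. Suppose that $Z/\sqrt m\in\mathcal S_m$ with high probability when $Z\sim\nu^{\otimes m}$. For every $\varepsilon>0$ there is $k_0$ such that, for all $k\ge k_0$ and $m\le n^{1+c_k}$, no randomized polynomial-time algorithm certifies $1-\varepsilon$ for $\PCA_k(\mathcal S)$.
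\end{theorem}

If the vectors of $\mathcal S_m$ have norm at most $1+o(1)$, the largest eigenvalue certifies $1$. For the hypercube, the true value is at most $2/\pi+o(1)$.

With $\pm1$ entries we obtain exact optimality at fixed $k$. Given null constraints, let $A^{\pm}$ be the $m\times n$ matrix whose row for $(u,b)$ has entry $\chi(b_i)$ in column $u_i$, for $i\in[k]$, and zeros elsewhere. \emph{Bipartite $2$-XOR} is the problem of maximizing $z^\top A^\pm v/(m\sqrt k)$ over $z\in\{\pm1\}^m$ and $v\in\{\pm1\}^n$.

\begin{corollary}\label{cor:bip}
Assume Conjecture~\ref{conj}. Let $k=4^d$ with $d\ge1$, $m\le n^{1+c_k}$, and $\varepsilon>0$. No randomized polynomial-time algorithm certifies $1-\varepsilon$ for bipartite $2$-XOR.
\end{corollary}
\begin{proof}
Index coordinates by $\alpha\in\FF^{2d}$, let $C$ be the Reed--Muller code, and let $q(\alpha)=\sum_{i=1}^d\alpha_{2i-1}\alpha_{2i}$ be the standard bent function \cite{Rot76}. For $\xi\in q+C$, the sum $\sum_\alpha\chi(\xi_\alpha)$ factors into $d$ sums over $\FF^2$, each equal to $\pm2$. It therefore equals $\pm\sqrt k$. In the planted model with $\mu=\Unif(q+C)$, at least a $1-\eta-o(1)$ fraction of the entries of $A^\pm\chi(x)$ thus have absolute value $\sqrt k$. Take $v=\chi(x)$, let $z$ be the vector of signs of $A^\pm v$, and apply Lemma~\ref{lem:quiet} and Corollary~\ref{cor:detect} with $\eta<\varepsilon$.
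\end{proof}

The operator norm certifies $1$. The true value is $k^{-1/2}\,\EE|\sigma_1+\dots+\sigma_k|+o(1)$ for independent uniform signs $\sigma_i$, and this constant tends to $\sqrt{2/\pi}$ as $k$ grows.

\section{Proof of Reduction from Noisy XOR to Planted Constraint Models}\label{sec:reduction}

\subsection{Preliminaries}

The null XOR model is the planted model with noise rate $1/2$ and an arbitrary secret. We treat both cases together by fixing $s$ and letting the noise rate be $\tau\in\{\eta_0,1/2\}$. The algorithm knows neither $s$ nor $\tau$.

We say that a procedure \emph{produces} a distribution if its output is within total variation distance $o(1)$ of that distribution, uniformly in $s$. The reduction has a bounded number of stages. We may therefore analyze each stage on exactly distributed input and add the errors. A stage that runs out of samples aborts.

Set
\[
p=\lfloor N/K\rfloor,\qquad n=p^L,\qquad \ell_j=2\cdot3^{j-1},\qquad H_j=[p]^{\ell_j}\times[p]^{\ell_j}\qquad(1\le j\le r).
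\]
Then $\ell_j\le L$. Since $\sum_{i<j}\ell_i=3^{j-1}-1$, we also have
\begin{equation}\label{eq:scales}
Q_j:=|H_1\times\dots\times H_{j-1}|=p^{\ell_j-2}.
\end{equation}

Choose disjoint blocks $I_1,\dots,I_K\subseteq[N]$ of size $p$, identify each with $[p]$, and write $s^i:[p]\to\FF$ for the restriction of $s$ to $I_i$. Identify $[n]$ with $[p]^L$. For $u\in[p]^L$ and $h=(h',h'')\in H_j$, define
\[
x(u)=\sum_{i=1}^Ls^i(u_i),\qquad y_j(h)=\sum_{i=1}^{\ell_j}\big(s^{L+i}(h'_i)+s^{L+i}(h''_i)\big).
\]
We will use only that $x$ and the $y_j$ are fixed functions. They need not be random or independent.

\subsection{Links}

Let $\tau'=2\tau(1-\tau)$. A \emph{random $j$-link} is a tuple $(u,v,h,b)$ in which $u,v\in[n]$ and the \emph{color} $h\in H_j$ are independent and uniform, and
\[
b=x(u)+x(v)+y_j(h)+e
\]
with independent noise $e\sim\Ber(\tau')$.

\begin{lemma}\label{lem:links}
From the XOR instance one can produce, in polynomial time, $r$ independent lists. The $j$th consists of a Poisson number, of mean $p^{L+\ell_j-3/4}$, of independent random $j$-links.
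\end{lemma}

\begin{proof}
Keep the equations whose $i$th index lies in $I_i$ for every $i$. Each is kept with probability at least $(p/N)^K=\Omega(1)$, so $\Omega(p^{2L-1/4})$ remain with high probability. Their index tuples are independent and uniform on $[p]^K$. From these, take $r$ disjoint batches whose sizes are independent Poisson variables of mean $p^{2L-1/3}$. There are enough equations with high probability.

Consider batch $j$. Split each index tuple into consecutive parts
\[
(u,h',w)\in[p]^L\times[p]^{\ell_j}\times[p]^{3L-\ell_j},
\]
and sort the equations into buckets according to $w$. The bucket sizes are independent Poisson variables of mean $\rho=p^{\ell_j-L-1/3}=o(1)$. The number of buckets of size exactly two is therefore binomial, with mean
\[
p^{3L-\ell_j}\,e^{-\rho}\rho^2/2=(\tfrac12+o(1))\,p^{L+\ell_j-2/3}.
\]

In each such bucket, add the two equations $(u,h',w)$ and $(v,h'',w)$, taken in their original order. The variables indexed by $w$ cancel. What remains is an equation for $x(u)+x(v)+y_j(h',h'')$, with noise rate $\tau'$.

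The selection depended only on the parts $w$, and no equation is used twice. Conditionally on all the parts $w$, the results are thus independent random $j$-links. Finally, draw an independent Poisson variable of mean $p^{L+\ell_j-3/4}$ and keep that many links. Since $3/4>2/3$, there are enough with high probability.
\end{proof}

\subsection{Cubes}

We first define the noise on a cube. Let $\theta_j$ be the following law on vectors $e=(e_\alpha)_{\alpha\in\FF^j}$ of bits. Under $\theta_0$, the only coordinate is $0$. To sample from $\theta_j$, take independent $e',e''\sim\theta_{j-1}$ and $e^*\sim\Ber(\tau')$, and set
\begin{equation}\label{eq:noise}
e_{(\alpha,0)}=e'_\alpha,\qquad e_{(\alpha,1)}=e''_\alpha+e^*\qquad(\alpha\in\FF^{j-1}).
\end{equation}
Induction gives two facts.
\begin{enumerate}
\item[(N1)] If $\tau=1/2$, then $\theta_j$ is uniform on $\{e:e_0=0\}$.
\item[(N2)] If $\tau=\eta_0$, then $\theta_j$ gives the zero vector probability at least $1-2(2^j-1)\eta_0$.
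\end{enumerate}

\begin{definition}
A \emph{random $j$-cube} consists of a uniform \emph{profile} $(h_1,\dots,h_j)\in H_1\times\dots\times H_j$, independent uniform \emph{vertices} $u_\alpha\in[n]$ for $\alpha\in\FF^j$, and bits
\begin{equation}\label{eq:cube}
b_\alpha=x(u_\alpha)+x(u_0)+\sum_{i=1}^j\alpha_i\,y_i(h_i)+e_\alpha .
\end{equation}
The profile, the vertices, and the unobserved noise $e\sim\theta_j$ are independent. We call $u_0$ the \emph{root}.
\end{definition}

Suppose that two $(j-1)$-cubes have the same profile, with vertices and bits $(u',b')$ and $(u'',b'')$. Suppose also that $(u'_0,u''_0,h_j,b^*)$ is a $j$-link between their roots. Their \emph{join} is obtained by appending $h_j$ to the profile and setting
\[
u_{(\alpha,0)}=u'_\alpha,\quad b_{(\alpha,0)}=b'_\alpha,\qquad
u_{(\alpha,1)}=u''_\alpha,\quad b_{(\alpha,1)}=b''_\alpha+b^* .
\]
The term $x(u_0'')$ cancels in $b''_\alpha+b^*$. Hence the join satisfies \eqref{eq:cube}, with noise given by \eqref{eq:noise}.

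The next lemma is the heart of the reduction. Let $m_0=np$ and $m_j=\lfloor m_{j-1}/8\rfloor$, so that $m_j=\Theta(np)$ for all $j\le r$.

\begin{lemma}\label{lem:join}
From $m_{j-1}$ independent random $(j-1)$-cubes and an independent copy of the $j$th list of Lemma~\ref{lem:links}, one can produce $m_j$ independent random $j$-cubes in polynomial time.
\end{lemma}

\begin{proof}
Number the input cubes. The algorithm has two steps.

\emph{Step 1: distribute the links.} Give each cube $g$ a \emph{rank} $t(g)$, its position among the cubes that have the same root. Abort if some rank exceeds $2p$. Give each link an independent uniform tag in $[2p]^2$. A link $(u,v,h,b)$ \emph{belongs} to the ordered pair $(g,g')$ of distinct cubes if $u$ is the root of $g$, $v$ is the root of $g'$, and its tag is $(t(g),t(g'))$.

\emph{Step 2: serve requests.} Draw $m_j$ independent uniform profiles from $H_1\times\dots\times H_{j-1}$, called \emph{requests}, and process them in order. For each request, let $g$ be the first unused cube with that profile. Let $g'$ be the first other unused cube with that profile such that some link belongs to $(g,g')$. Output their join along the first such link, and mark $g$ and $g'$ as used. Abort if $g$ or $g'$ does not exist.

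\emph{An ideal experiment.} The number of cubes with a given root is binomial with mean at most $p$. By the Chernoff bound, Step 1 aborts with probability at most $ne^{-p/3}=o(1)$.

Condition on input cubes for which it does not abort. A cube is determined by its root and rank, so a link belongs to at most one ordered pair. By Poisson splitting, the numbers $Z_{g,g'}$ of links belonging to the different pairs are independent Poisson variables of mean
\[
\lambda=\frac{p^{L+\ell_j-3/4}}{n^2(2p)^2}=\tfrac14\,p^{\ell_j-L-11/4}.
\]
The colors and noise bits of these links are independent, uniform on $H_j$ and $\Ber(\tau')$ respectively. This conditional law of counts, colors, and noise bits does not depend on the cubes.

At a cost of $o(1)$ in total variation, we may therefore pass to an ideal experiment. In it, every ordered pair $(g,g')$ receives $Z_{g,g'}$ links between its roots, with counts, colors, and noise bits drawn from the above law independently of all the cubes, and Step 1 never aborts.

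\emph{Step 2 succeeds.} By \eqref{eq:scales}, the expected number of input cubes with a given profile is
\[
S=m_{j-1}/Q_j=\Theta(p^{L+3-\ell_j})=\Omega(p^3),\qquad\text{and hence}\qquad \lambda S=\Theta(p^{1/4}).
\]
The expected number of requests for a given profile is at most $S/8$. There are polynomially many profiles. By Chernoff and union bounds, with high probability every profile has at least $S/2$ cubes and at most $S/6$ requests. Condition on profiles and requests with this property.

At every request, at least $S/2-2S/6=S/6$ cubes of the requested profile are then unused. Each request examines only the variables $Z_{g,\cdot}$ for its own first cube $g$, which then becomes used. Thus the variables examined at the current request have not been examined before. The request fails with conditional probability at most
\[
\exp\big(-\lambda(S/6-1)\big)=\exp\big(-\Omega(p^{1/4})\big).
\]
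A union bound over the $m_j$ requests shows that Step 2 aborts with probability $o(1)$.

\emph{The output has the correct law.} Let $\mathcal F$ be the $\sigma$-algebra generated by the input profiles, the requests, and the array $Z$. Whether Step 2 aborts, and which cubes and links it selects, are determined by $\mathcal F$. In the ideal experiment, the vertices and noise vectors of the cubes and the colors and noise bits of the links are independent of $\mathcal F$ and of each other. No cube or link is selected twice.

So, given $\mathcal F$ and no abort, the outputs are independent. Each is distributed as a random $j$-cube conditioned on its first $j-1$ colors being the corresponding request. On the abort event, substitute fresh cubes with this same conditional law; this substitution is only for the analysis. The requests are independent and uniform, so the modified output consists of exactly $m_j$ independent random $j$-cubes. It differs from the actual output with probability $o(1)$.
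\end{proof}

\subsection{From Cubes to Constraints}

Cube noise is correlated across coordinates. The next lemma converts it to the noise in the statement of Theorem~\ref{thm:main}. Let $\omega=(1-\eta)\delta_0+\eta\,\Unif(\FF^k)$.

\begin{lemma}\label{lem:deconv}
There is $\delta>0$, depending only on $k$ and $\eta$, such that for every distribution $\theta$ on $\FF^k$ with $\theta(0)\ge1-\delta$ there is a distribution $\zeta$ with $\theta*\zeta=\omega$.
\end{lemma}
\begin{proof}
Write $\widehat\theta(a)=\sum_z\theta(z)\chi(\la a,z\ra)$. Then $1-2\delta\le\widehat\theta(a)\le1$ for every $a$. For $\delta<1/2$, define a real function $\zeta$ by $\widehat\zeta=\widehat\omega/\widehat\theta$. It satisfies $\theta*\zeta=\omega$, and its values sum to $\widehat\zeta(0)=1$. As $\delta\to0$, it converges to $\omega$ uniformly in $\theta$. Since $\omega\ge\eta2^{-k}$ everywhere, $\zeta$ is nonnegative for small $\delta$.
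\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta_0\in(0,1/2)$ with $2^{r+1}\eta_0\le\delta$, for the $\delta$ of Lemma~\ref{lem:deconv}. A random $0$-cube is a uniform vertex together with the bit $0$, so we can generate $m_0$ of them ourselves. Lemma~\ref{lem:links} and $r$ applications of Lemma~\ref{lem:join} then produce $m_r=\Theta(np)$ independent random $r$-cubes.

Draw one uniform function $\widetilde x:[n]\to\FF$. For each cube, independently, do the following.
\begin{enumerate}
\item Draw a coset $a+C$ from the mixture defining $\mu$, and represent $C$ as in \eqref{eq:rm}, with distinct $\alpha_1,\dots,\alpha_k\in\FF^r$.
\item Let $\theta$ be the law of $(e_{\alpha_1},\dots,e_{\alpha_k})$ for $e\sim\theta_r$ when $\tau=\eta_0$. By (N2), Lemma~\ref{lem:deconv} supplies $\zeta$ with $\theta*\zeta=\omega$. Draw $f\sim\zeta$ and $c\sim\Unif(C)$.
\item Output the tuple $(u_{\alpha_1},\dots,u_{\alpha_k})$, with $i$th bit $b_{\alpha_i}+\widetilde x(u_{\alpha_i})+a_i+c_i+f_i$.
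\end{enumerate}
By \eqref{eq:cube}, the $i$th output bit is
\[
(x+\widetilde x)(u_{\alpha_i})+a_i+\Big[c_i+x(u_0)+\sum_{j=1}^r(\alpha_i)_j\,y_j(h_j)\Big]+(e_{\alpha_i}+f_i).
\]
The terms added to $c_i$ inside the bracket form a codeword of $C$. Given the coset, the bracketed vector is therefore uniform on $C$, and independent of the cube and of $f$.

If $\tau=\eta_0$, the last term has law $\omega$. The output bits then equal $(x+\widetilde x)_u+\xi$, where $\xi\sim\mu*\omega=\mu_\eta$ is independent of $u$. The assignment $x+\widetilde x$ is uniform, as the planted model requires.

If $\tau=1/2$, use $\one\in C$: the law of the bracketed vector is unchanged by adding $t\one$ for an independent uniform bit $t$. By (N1), the bits $e_{\alpha_i}+t$ are independent and uniform. The output bits are therefore uniform and independent of $u$, as the null model requires.

Finally, discard the constraints with a repeated vertex. Each is discarded with probability $O(1/n)$, and the survivors are independent with uniform tuples of distinct vertices. With high probability there are $\Theta(np)$ survivors, which exceeds $n^{1+1/(2L)}=np^{1/2}$. Keep the first $\lfloor n^{1+1/(2L)}\rfloor$.
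\end{proof}

\section{Proofs for Constrained PCA}\label{sec:pca}

\subsection{Weights with a Prescribed Sum}

We need weights that look Gaussian, but whose signed sum along a random codeword follows the prior $\nu$. The construction is a real-valued variant of the Maiorana--McFarland construction of bent functions \cite{McF73}. For $w\in\RR^k$, let $|w|^\uparrow$ list the absolute values of its entries in increasing order.

\begin{lemma}\label{lem:weights}
Let $\nu$ be symmetric with variance $1$, and let $\delta>0$. For all large $k$ there are an admissible code $C\subseteq\FF^k$ and $w\in\RR^k$ such that:
\begin{enumerate}
\item $\frac1k\,\EE\big\||g|^\uparrow-|w|^\uparrow\big\|^2\le\delta^2$ for $g\sim\mathcal N(0,I_k)$;
\item for $c\sim\Unif(C)$, the law of $\la w,\chi(c)\ra/\sqrt k$ is within $\delta$ of $\nu$ in $\mathcal W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Limits in this proof are as $k\to\infty$. Let $R=2^d$ be the power of two in $(k^{2/3}/2,k^{2/3}]$, and let $J=\lfloor k/R\rfloor$. Then $J\to\infty$, $R/J\to\infty$, and $JR/k\to1$.

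Index $JR$ of the coordinates by pairs $(a,\beta)\in[J]\times\FF^d$. Let $C$ consist of the words with
\[
c_{a,\beta}=t_a+\la y,\beta\ra\qquad(t\in\FF^J,\ y\in\FF^d)
\]
and arbitrary bits in the other coordinates. Its coordinates are distinct nonzero linear forms, and it contains $\one$, so it is admissible.

Partition $\FF^d$ into sets $B_1,\dots,B_J$ whose sizes differ by at most one. Draw $z_v\sim\nu$ independently for $v\in\FF^d$. Set
\[
w_{a,\beta}=\sqrt{J/R}\,\sum_{v\in B_a}z_v\,\chi(\la v,\beta\ra),
\]
and let $w$ vanish on the other coordinates. We show that both conclusions hold with probability tending to $1$ over $z$.

By orthogonality of characters,
\[
\la w,\chi(c)\ra=\sqrt{JR}\;\chi(t_a)\,z_y,\qquad\text{where $a$ is the index with }y\in B_a .
\]
So the law in the second conclusion is the symmetrized empirical law of the $z_v$, scaled by $\sqrt{JR/k}$. By the law of large numbers, it converges to $\nu$ in $\mathcal W_2$, in probability.

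Since $\nu$ is symmetric, $w_{a,\beta}$ is distributed as $\sqrt{J/R}$ times a sum of $|B_a|$ independent samples of $\nu$. By the central limit theorem, it converges in law to $\mathcal N(0,1)$, uniformly in $(a,\beta)$. For bounded continuous $\varphi$, the averages $\frac1R\sum_\beta\varphi(w_{a,\beta})$ are bounded and independent over $a\in[J]$. Hence the empirical law of the entries of $w$ converges weakly to $\mathcal N(0,1)$, in probability. By Parseval's identity, $\frac1k\|w\|^2=\frac Jk\sum_vz_v^2\to1$ in probability, so the convergence also holds in $\mathcal W_2$.

The empirical law of $g$ converges to $\mathcal N(0,1)$ in $\mathcal W_2$ as well. This holds in mean square, since $\|g\|^2/k$ is uniformly integrable. Finally, $k^{-1/2}\||g|^\uparrow-|w|^\uparrow\|$ is the $\mathcal W_2$ distance between the empirical laws of the absolute values, which is at most the distance between the empirical laws of $g$ and $w$. The triangle inequality gives the first conclusion.
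\end{proof}

\subsection{The Planted Matrix}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
Choose $\delta,\eta\in(0,1/2)$ such that $B':=(1-\eta)^2(1-2\delta^2)^2>1-\varepsilon$. For large $k$, take $C$ and $w$ from Lemma~\ref{lem:weights}, and let $\mu=\Unif(C)$. We map an instance of $\CSP(n,m,\mu_\eta)$ to a matrix $A$, one row for each constraint $(u,b)$.

Draw a fresh $g\sim\mathcal N(0,I_k)$. Let $\widetilde w$ have the absolute values $|g_1|,\dots,|g_k|$, arranged in the same order as those of $w$, and the same signs as $w$. Ties and zero signs are resolved in a fixed way. Then $\|\widetilde w-w\|=\||g|^\uparrow-|w|^\uparrow\|$. The row has entry $\widetilde w_i\,\chi(b_i)$ in column $u_i$, for $i\in[k]$, and zeros elsewhere.

In the null model, the row consists of the absolute values of $k$ independent Gaussians, placed at a uniform ordered tuple of distinct positions and given independent uniform signs. So $A$ has exactly the law in the definition of $\PCA_k(\mathcal S)$.

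In the planted model, let $v=\chi(x)$ and $T=Av/\sqrt k$. The entries of $T$ are independent copies of
\[
T_1=\la\widetilde w,\chi(\xi)\ra/\sqrt k,\qquad\xi\sim\mu_\eta .
\]
First consider the component of $\mu_\eta$ in which $\xi\sim\Unif(C)$. Pairwise independence gives $\EE\,\chi(\xi)\chi(\xi)^\top=I_k$. In this component, therefore,
\[
\EE T_1^2=\tfrac1k\EE\|\widetilde w\|^2=1,\qquad
\EE\big(T_1-\la w,\chi(\xi)\ra/\sqrt k\big)^2=\tfrac1k\EE\|\widetilde w-w\|^2\le\delta^2 .
\]
By Lemma~\ref{lem:weights}, we can couple $T_1$ with $Z_1\sim\nu$ so that $\EE(T_1-Z_1)^2\le4\delta^2$, that is, $\EE T_1Z_1\ge1-2\delta^2$. In the other component, which has weight $\eta$, let $Z_1\sim\nu$ be independent of $T_1$.

Carrying out this coupling independently in each row gives $Z\sim\nu^{\otimes m}$. By the law of large numbers, with high probability
\[
\tfrac1m\la Z,T\ra\ge(1-\eta)(1-2\delta^2)-o(1).
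\]
The vector $z=Z/\sqrt m$ lies in $\mathcal S_m$ with high probability. Since $\|v\|^2=n$, the Cauchy--Schwarz inequality gives
\[
z^\top Wz=\frac{n}{km^2}\|A^\top Z\|^2\ge\frac{\la Z,Av\ra^2}{km^2}=\Big(\frac{\la Z,T\ra}m\Big)^2\ge B'-o(1).
\]
Lemma~\ref{lem:quiet} and Corollary~\ref{cor:detect} complete the proof.
\end{proof}

\appendix

\section{Proofs of the Spectral Bounds and True Values}\label{app}

These standard facts show that our lower bounds are tight. Throughout, $n\log^3n\le m\le n^2$.

\subsection{Spectral Certificates}

We use the matrix Chernoff bound \cite[Theorem 1.1]{Tro12}. Let $X_i$ be independent positive semidefinite $D\times D$ matrices with $\|X_i\|\le R$ and $\|\sum_i\EE X_i\|\le\Lambda$. Then, for $t\in[0,1]$,
\[
\Pr\Big[\Big\|\sum_iX_i\Big\|\ge(1+t)\Lambda\Big]\le D\exp\big(-t^2\Lambda/(3R)\big).
\]

A row $a$ of $A$ or $A^\pm$ has $\EE\,aa^\top=\frac knI_n$. In the Gaussian case, replace by zero any row with $\|a\|^2>6k\log n$; with high probability this changes nothing. Taking $\Lambda=km/n$ and $R=6k\log n$ shows that $\|A\|^2$ and $\|A^\pm\|^2$ are at most $(1+o(1))km/n$ with high probability. Hence $\lambda_{\max}(W)\le1+o(1)$, and $\sqrt{mn}\,\|A^\pm\|/(m\sqrt k)\le1+o(1)$. These are the certificates for constrained PCA and bipartite $2$-XOR.

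For $k$-AND, the indicator that $x$ satisfies the constraint with row $a$ of $A^\pm$ is at most $(1+\la a,\chi(x)\ra)^2/(k+1)^2$. Put $\widetilde a=(\sqrt{k/n},a)$ and $\widetilde v=(\sqrt{n/k},\chi(x))$. Then
\[
\la\widetilde a,\widetilde v\ra=1+\la a,\chi(x)\ra,\qquad \|\widetilde v\|^2=\frac{n(k+1)}k,\qquad \EE\,\widetilde a\widetilde a^\top=\frac knI_{n+1}.
\]
The value is therefore always at most $\frac{n}{k(k+1)}\|\frac1m\sum\widetilde a\widetilde a^\top\|$. By the same matrix bound, this is at most $\frac{1+o(1)}{k+1}$ with high probability.

\subsection{True Values}

For $\Max(P)$, and for bipartite $2$-XOR after optimizing over $z$, the objective at a fixed assignment is an average of $m$ bounded independent terms. Hoeffding's inequality and a union bound over the $2^n$ assignments give the stated values.

For PCA on the hypercube, let $a_1,\dots,a_m$ be the rows of $A$. Then
\[
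\max_z\sqrt{z^\top Wz}=\sqrt{\frac nk}\;\sup_{\|v\|\le1}\frac1m\sum_{i=1}^m|\la a_i,v\ra| .
\]
Conditioning on the support of $a_1$ and applying Jensen's inequality gives $\EE|\la a_1,v\ra|\le\sqrt{2/\pi}\sqrt{k/n}$. By symmetrization and the contraction principle \cite[Theorem 4.12]{LT91}, with independent uniform signs $\sigma_i$,
\[
\EE\sup_{\|v\|\le1}\Big(\frac1m\sum_i|\la a_i,v\ra|-\EE|\la a_1,v\ra|\Big)\le\frac2m\,\EE\Big\|\sum_i\sigma_ia_i\Big\|\le2\sqrt{\frac km}.
\]
The supremum is nonnegative, and $n/m\to0$. Markov's inequality now gives $\max_zz^\top Wz\le2/\pi+o(1)$ with high probability.

\end{document}
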